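\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, mathtools, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[The amenable category of right-angled Artin groups]{An elementary computation of the amenable category of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FS}{{\mathcal{F}\langle\mathcal{S}\rangle}}
\newcommand{\AME}{{\mathcal{AME}}}
\newcommand{\NF}{{\mathcal{NF}}}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\LScat}{LS-cat}

\begin{document}

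\begin{abstract}
	A theorem of Li identifies the amenable category of a right-angled Artin group with the virtual cohomological dimension of the corresponding right-angled Coxeter group.
	We give a short proof that works directly with open covers and uses neither homology growth nor Bredon cohomology.
	It applies to all graph products of amenable groups that contain elements of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

The Lusternik--Schnirelmann category~$\LScat(X)$ of a space~$X$ is the least~$n$ such that~$X$ is a union of~$n+1$ open subsets that are contractible in~$X$.
If one asks only that the fundamental group of each path component of each subset has amenable image in~$\pi_1(X)$, one arrives at the \emph{amenable category}~$\cat_\AME(X)$.
For a group~$G$ one puts $\cat_\AME(G)\coloneqq\cat_\AME(BG)$; see~\cite{CLM22} for an account of this invariant.
Lower bounds are usually extracted from vanishing theorems for bounded cohomology~\cite{Gromov82}, $\ell^2$-Betti numbers~\cite{Sauer09}, or homology growth~\cite{Sauer16}.

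A finite flag complex~$L$ determines a right-angled Artin group~$A_L$, with one generator for each vertex and one commutation relation for each edge.
Declaring the generators to be involutions gives the right-angled Coxeter group~$W_L$.
The purpose of this note is to give an elementary proof of the following result of Li~\cite[Theorem~1.1]{Li23}.

\begin{thm}[Corollary~\ref{cor:main}]\label{thm:intro}
	Every finite flag complex~$L$ satisfies
	\[
		\cat_\AME(A_L)=\vcd(W_L)\,.
	\]
\end{thm}

Li proves this more generally for graph products of non-trivial residually finite amenable groups of type~$F$, and for every family of subgroups between the spherical and the amenable ones~\cite[Theorem~3.5]{Li23}.
We recover that statement under weaker hypotheses.

\begin{thm}[Theorem~\ref{thm:main}]
	Let~$G_L$ be a graph product over a finite flag complex~$L$ in which each vertex group has an element of infinite order.
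	If a family~$\F$ of subgroups of~$G_L$ contains all spherical subgroups and no non-abelian free group, then $\cat_\F(G_L)=\vcd(W_L)$.
\end{thm}

The only earlier proof of Theorem~\ref{thm:intro} that we know of is Li's, which builds on work of Haulmark--Schreve~\cite{HS22} in the top degree. It has the following ingredients:
\begin{itemize}
	\item for the lower bound, a formula for~$\vcd(W_L)$~\cite{Davis08}, the computation of the mod~$p$ homology growth of graph products~\cite{AOS21,OS21}, and the vanishing of homology growth above the amenable category~\cite{Sauer16,HS22};
	\item for the upper bound, a description of~$\cat_\F$ by classifying spaces for families~\cite{CLM22}, the Bredon cohomological dimension of graph products~\cite{PP20}, the Eilenberg--Ganea theorem for families~\cite{LM00}, and equivariant obstruction theory in dimension~$2$.
\end{itemize}

We use none of these.
The main new point is the lower bound.
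The commutator subgroup of~$W_L$ is classified by a subcomplex~$P_L$ of a unit cube, and~$A_L$ by a subcomplex~$S_L$ of a torus.
Multiplication by an integer~$N$ maps~$P_L$ to~$S_L$.
We show by the pigeonhole principle that any given amenable cover of~$S_L$, once shrunk slightly, pulls back for large~$N$ to a cover by sets that are \emph{contractible} in~$P_L$ (Lemma~\ref{lem:key}).
For~$N=1$ this map is implicit in Li's computation for the spherical family~\cite[Lemma~2.7 and Proposition~3.2]{Li23}.
That computation restricts to a subgroup meeting every member of the family trivially, a method which gives nothing for a family containing all cyclic subgroups.
We get around this by choosing~$N$ after the cover.

Our upper bound is a streamlined combination of known ideas: the projection of the classifying space to the cone on~$L$, as in~\cite{HS22}; induction over the poset of simplices, as in the constructions of Bestvina~\cite{Bestvina93} and Petrosyan--Prytu{\l}a~\cite{PP20}; and Schwarz's encoding of covers by maps to joins~\cite{Schwarz66}.
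It is short because a cover requires only a map to a complex of small dimension, and no classifying space of small dimension has to be built.

Besides textbook topology and group theory, we rely only on the inequality $\cd(G)\le\LScat(BG)$ and on the standard classifying spaces recalled in Theorem~\ref{thm:models}.

\section{Preliminaries}

\subsection{Generalised LS-category}

By a \emph{family} of subgroups of a group~$G$ we mean a non-empty collection which, with each member, contains all its conjugates and subgroups.
We write~$\AME$ for the family of amenable subgroups and~$\NF$ for the family of subgroups that contain no non-abelian free group. Thus $\AME\subset\NF$.

\begin{defn}[\cite{CLM22}, normalised as in~\cite{Li23}]
	Let~$\F$ be a family of subgroups of~$G$ and let~$X$ be a CW-model for~$BG$.
	We call an open subset~$U\subset X$ an \emph{$\F$-set} if the image of $\pi_1(U,x)\to\pi_1(X,x)$ belongs to~$\F$ for each~$x\in U$.
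	The number~$\cat_\F(G)$ is the infimum of all~$n\ge 0$ such that~$X$ is a union of $\F$-sets~$U_0,\ldots,U_n$.
\end{defn}

Since covers can be pulled back along homotopy equivalences, the choice of~$X$ does not matter.
We need one classical fact about the ordinary LS-category.

\begin{thm}[\cite{EG57}]\label{thm:EG}
	Every group~$G$ satisfies $\cd(G)\le\LScat(BG)$.
\end{thm}

Covers will be constructed using the following standard extension lemma. The cone on the empty complex is a point.

\begin{lem}\label{lem:extension}
	Let~$n\ge 0$ and let~$J$ be a finite simplicial complex with $\widetilde{H}^k(J;\IZ)=0$ for all~$k\ge n$.
	Let~$E$ be a non-empty $(n-1)$-connected simplicial complex of dimension~$n$.
	Then every map~$J\to E$ extends over the cone on~$J$.
	\begin{proof}
		If~$n=0$, then~$J$ is empty or connected and~$E$ is discrete.
		If~$n=1$, then~$E$ is a connected graph. The fundamental group of a component of~$J$ has free image in~$\pi_1(E)$, and this image is trivial because~$H^1(J;\IZ)=0$. So the map factors through the universal covering of~$E$, which is a tree.
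		If~$n\ge 2$, then~$E$ is simply connected and the obstructions lie in the groups $\widetilde{H}^k(J;\pi_k(E))$~\cite[Corollary~4.73]{Hatcher02}.
		These vanish for~$k<n$ by the connectivity of~$E$, and for~$k\ge n$ by the universal coefficient theorem.
	\end{proof}
\end{lem}

\subsection{Graph products and polyhedral products}

From now on~$L$ is a finite flag complex with vertex set~$V$.
We regard~$L$ as a poset of subsets of~$V$, \emph{including the empty simplex}, whose link is~$L$.

The \emph{graph product}~$G_L$ of groups~$(G_v)_{v\in V}$ is obtained from their free product by making~$G_v$ and~$G_w$ commute whenever~$v$ and~$w$ are adjacent~\cite{Green90}.
The vertex groups~$\IZ$ and~$\IZ/2\IZ$ give~$A_L$ and~$W_L$, respectively.
The subgroups $G_\sigma=\prod_{v\in\sigma}G_v$ for~$\sigma\in L$ are called \emph{spherical}, and~$\FS$ denotes the smallest family containing them.

The \emph{polyhedral product} of CW-pairs~$(Y_v,Z_v)_{v\in V}$ is the CW-complex
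\[
	(Y_v,Z_v)^L\coloneqq\Bigl\{x\in\prod_{v\in V}Y_v \Bigm| \{v\in V\mid x_v\notin Z_v\}\in L\Bigr\}\,.
\]

\begin{thm}[{see \cite[Theorem~3.2 and Corollary~3.4]{PV16}}]\label{thm:models}
	\leavevmode
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item If~$(B_v,\ast)$ is a pointed model for~$BG_v$ for each~$v\in V$, then $(B_v,\ast)^L$ is a model for~$BG_L$.
		In particular, the Salvetti complex $S_L\coloneqq(\IR/\IZ,0)^L$ is a model for~$BA_L$.
		\item The complex $P_L\coloneqq([0,1],\{0,1\})^L$ is a model for~$BW_L'$, where~$W_L'$ is the commutator subgroup of~$W_L$.
	\end{enumerate}
\end{thm}

The subgroup~$W_L'$ is therefore torsion-free. As it has finite index, we have $\vcd(W_L)=\cd(W_L')$.
The next lemma comes from the well-known splitting of the homology of~$P_L$ (see~\cite[Theorem~3.6]{PV16}); we include the argument.

\begin{lem}\label{lem:links}
	Let~$J$ be the link of a simplex of~$L$. Then $\widetilde{H}^k(J;\IZ)=0$ for all~$k\ge\vcd(W_L)$.
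	\begin{proof}
		The cellular chain complex of~$[0,1]$ has a basis consisting of $a=[0]$, $b=[1]-[0]$, and the edge~$e$, with~$\partial e=b$.
		Hence $C_*(P_L)\subset C_*([0,1])^{\otimes V}$ has as a basis those tensor products of~$a,b,e$ in which the positions of~$e$ form a simplex of~$L$.
		The differential preserves the set of positions of~$a$.
		So the basis elements having~$a$ exactly at the vertices outside~$J$ span a direct summand of the chain complex.
		Since~$L$ is flag, $J$ is a full subcomplex, and this summand is the augmented simplicial chain complex of~$J$ shifted up by one degree.
		Thus $\widetilde{H}^k(J;\IZ)$ is a summand of~$H^{k+1}(W_L';\IZ)$, which vanishes for~$k\ge\cd(W_L')$.
	\end{proof}
\end{lem}

\section{Generalised LS-category of graph products}

\subsection{Spherical covers}
We begin with the upper bound, which needs no assumption on the vertex groups.

\begin{prop}[Upper bound]\label{prop:upper}
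	Every graph product~$G_L$ satisfies
	\[
		\cat_\FS(G_L)\le\vcd(W_L)\,.
	\]
	\begin{proof}
		Put~$n=\vcd(W_L)$ and~$K=([0,1],0)^L$.
		The standard triangulation of cubes identifies~$K$ with the order complex of the poset~$L$, where~$\sigma\in L$ corresponds to its indicator vector.
		Let~$K_{\ge\sigma}$ and~$K_{>\sigma}$ be the subcomplexes spanned by all~$\tau\supseteq\sigma$ and all~$\tau\supsetneq\sigma$, respectively.
		Then~$K_{>\sigma}$ is the barycentric subdivision of the link of~$\sigma$, and the cone on it is
		\[
			K_{\ge\sigma}=\{x\in K\mid x_v=1\text{ for all }v\in\sigma\}\,.
		\]
		Let~$E_\sigma$ be the join of the~$n+1$ non-empty discrete sets $\{(i,\tau)\mid\sigma\subseteq\tau\in L\}$, where~$i=0,\ldots,n$.
		It is $n$-dimensional and $(n-1)$-connected, and it contains~$E_\tau$ as a subcomplex for all~$\tau\supseteq\sigma$.

		There is a map $f\colon K\to E_\emptyset$ with
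		\[
			f(K_{\ge\sigma})\subset E_\sigma\quad\text{for all }\sigma\in L\,.
		\]
		Indeed, $K$ is built by attaching the cones~$K_{\ge\sigma}$ along their bases~$K_{>\sigma}$ in order of decreasing~$|\sigma|$.
		Inductively~$f$ maps $K_{>\sigma}=\bigcup_{\tau\supsetneq\sigma}K_{\ge\tau}$ into~$E_\sigma$, and Lemmas~\ref{lem:extension} and~\ref{lem:links} provide an extension $K_{\ge\sigma}\to E_\sigma$.

		Let~$B_v$ be obtained from~$BG_v$ by attaching the interval~$[0,1]$ at its endpoint~$1$, and take~$0$ as the basepoint.
		Then $X=(B_v,0)^L$ is a model for~$BG_L$, and collapsing each~$BG_v$ to~$1$ defines a map $h\colon X\to K$.
		Let~$U_{i,\tau}\subset X$ be the preimage under~$f\circ h$ of the open star of the vertex~$(i,\tau)$.
		If~$v\notin\tau$, this star is disjoint from the subcomplex~$E_{\{v\}}$. Hence~$h(U_{i,\tau})$ is disjoint from~$K_{\ge\{v\}}$, which means that $x_v\in[0,1)$ for all~$x\in U_{i,\tau}$.
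		Shrinking these coordinates linearly to~$0$ deforms~$U_{i,\tau}$ within~$X$ into~$\prod_{v\in\tau}B_v$. So~$U_{i,\tau}$ is an $\FS$-set.
		For fixed~$i$ the open sets~$U_{i,\tau}$ are pairwise disjoint, so their union~$U_i$ is an $\FS$-set too.
		The sets $U_0,\ldots,U_n$ cover~$X$.
	\end{proof}
\end{prop}

\subsection{Amenable covers}
For an integer~$N\ge 1$, consider the map
\[
	\varphi_N\colon P_L\to S_L\,,\quad (x_v)_{v\in V}\mapsto(Nx_v+\IZ)_{v\in V}\,.
\]
It is well-defined because coordinates in~$\{0,1\}$ are sent to~$0$.

\begin{lem}\label{lem:key}
	Let~$C$ be a compact subset of an $\NF$-set~$U\subset S_L$.
	For all sufficiently large~$N$, every path component of~$\varphi_N^{-1}(C)$ is contractible in~$P_L$.
	\begin{proof}
		Cover~$C$ by path-connected sets $Q_1,\ldots,Q_m\subset U$, so small that none of their coordinate projections to~$\IR/\IZ$ is surjective.
		Let~$N>2m$ and let~$D$ be a path component of~$\varphi_N^{-1}(C)$.
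		We claim that
		\[
			\sigma\coloneqq\{v\in V\mid x_v=\tfrac12\text{ for some }x\in D\}
		\]
		is a simplex of~$L$.

		If not, then since~$L$ is flag, $\sigma$ contains two distinct non-adjacent vertices~$v,w$.
		At every point of~$P_L$, at least one of~$x_v,x_w$ lies in~$\{0,1\}$.
		Take a path in~$D$ from a point with~$x_v=\frac12$ to a point with~$x_w=\frac12$, and let~$\gamma$ be its initial segment up to the first time that~$x_v\in\{0,1\}$.
		Along~$\gamma$ the coordinate~$x_w$ is constant, while~$x_v$ sweeps out half of~$[0,1]$ and so takes more than~$m$ values in~$\frac1N\IZ$.
		By the pigeonhole principle, there are points~$y,z$ on~$\gamma$ such that~$Ny_v$ and~$Nz_v$ are distinct integers and~$\varphi_N(y),\varphi_N(z)$ lie in the same set~$Q_j$.

		Follow~$\varphi_N\circ\gamma$ from~$\varphi_N(y)$ to~$\varphi_N(z)$ and return inside~$Q_j$.
		In each of the coordinates~$v$ and~$w$, the return path is a non-surjective loop in~$\IR/\IZ$, hence null-homotopic.
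		We have thus found a loop in~$U$ whose winding numbers in these two coordinates are~$(k,0)$, where $k=Nz_v-Ny_v\neq 0$.
		Exchanging the roles of~$v$ and~$w$ gives a loop in~$U$ with winding numbers~$(0,l)$, where~$l\neq 0$.

		Both loops meet~$\varphi_N(D)$, so they lie in one path component of~$U$.
		Let~$H\subset A_L$ be the image of the fundamental group of this component.
		Killing all generators except~$v$ and~$w$ maps~$H$ onto a subgroup of the free group on~$v,w$ whose image in the abelianisation~$\IZ^2$ contains~$(k,0)$ and~$(0,l)$.
		This subgroup is free and not cyclic.
		As surjections onto free groups split, this contradicts~$H\in\NF$ and proves the claim.

		For each~$v\notin\sigma$, the coordinate~$x_v$ maps the connected set~$D$ into~$[0,\frac12)$ or into~$(\frac12,1]$.
		Move it linearly to~$0$ or to~$1$, accordingly.
		This homotopy fixes all coordinates lying in~$\{0,1\}$, so it stays in~$P_L$.
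		It ends in a single cube $[0,1]^\sigma\times\{\mathrm{pt}\}$, which is contained in~$P_L$ because~$\sigma\in L$.
		Hence~$D$ is contractible in~$P_L$.
	\end{proof}
\end{lem}

\begin{prop}[Lower bound]\label{prop:lower}
	We have $\vcd(W_L)\le\cat_\NF(A_L)$.
	\begin{proof}
		Let $U_0,\ldots,U_n$ be $\NF$-sets covering~$S_L$.
		Since~$S_L$ is compact Hausdorff, it has an open cover $O_0,\ldots,O_n$ with compact closures~$\overline{O_i}\subset U_i$.
		Choose~$N$ so large that Lemma~\ref{lem:key} applies to each~$\overline{O_i}$.
		The path components of~$\varphi_N^{-1}(O_i)$ are then open and contractible in the path-connected space~$P_L$, so~$\varphi_N^{-1}(O_i)$ is itself contractible in~$P_L$.
		These~$n+1$ open sets cover~$P_L$, and Theorem~\ref{thm:EG} gives
		\[
			\vcd(W_L)=\cd(W_L')\le\LScat(P_L)\le n\,.\qedhere
		\]
	\end{proof}
\end{prop}

\subsection{Amenable category}
It remains to put the two bounds together.

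\begin{thm}\label{thm:main}
	Let~$G_L$ be the graph product of groups~$(G_v)_{v\in V}$, each of which has an element of infinite order.
	Then every family~$\F$ with $\FS\subset\F\subset\NF$ satisfies
	\[
		\cat_\F(G_L)=\vcd(W_L)\,.
	\]
	\begin{proof}
		Every $\FS$-set is an $\F$-set, so $\cat_\F(G_L)\le\vcd(W_L)$ by Proposition~\ref{prop:upper}.
		Choosing an element of infinite order in each~$G_v$ defines a homomorphism~$A_L\to G_L$, which is injective by the normal form for graph products~\cite{Green90}.
		Under a map~$S_L\to BG_L$ inducing it, preimages of $\F$-sets are therefore $\NF$-sets.
		Hence $\cat_\F(G_L)\ge\cat_\NF(A_L)\ge\vcd(W_L)$ by Proposition~\ref{prop:lower}.
	\end{proof}
\end{thm}

Groups of type~$F$ are torsion-free and~$\AME\subset\NF$, so Theorem~\ref{thm:main} includes~\cite[Theorem~3.5]{Li23}.
The spherical subgroups of~$A_L$ are abelian, so in that case we may take~$\F=\AME$.

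\begin{cor}[Li]\label{cor:main}
	Every finite flag complex~$L$ satisfies $\cat_\AME(A_L)=\vcd(W_L)$.
\end{cor}

\begin{thebibliography}{CLM22}

\bibitem[AOS21]{AOS21}
G.~Avramidi, B.~Okun, and K.~Schreve.
Mod~$p$ and torsion homology growth in nonpositive curvature.
\emph{Invent. Math.} 226 (2021), 711--723.

\bibitem[Bes93]{Bestvina93}
M.~Bestvina.
The virtual cohomological dimension of Coxeter groups.
In \emph{Geometric group theory, Vol.~1}, London Math. Soc. Lecture Note Ser. 181, Cambridge Univ. Press, 1993, 19--23.

\bibitem[CLM22]{CLM22}
P.~Capovilla, C.~L\"oh, and M.~Moraschini.
Amenable category and complexity.
\emph{Algebr. Geom. Topol.} 22 (2022), 1417--1459.

\bibitem[Dav08]{Davis08}
M.~W. Davis.
\emph{The geometry and topology of Coxeter groups}.
Princeton Univ. Press, 2008.

\bibitem[EG57]{EG57}
S.~Eilenberg and T.~Ganea.
On the Lusternik--Schnirelmann category of abstract groups.
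\emph{Ann. of Math. (2)} 65 (1957), 517--518.

\bibitem[Gre90]{Green90}
E.~R. Green.
\emph{Graph products of groups}.
PhD thesis, University of Leeds, 1990.

\bibitem[Gro82]{Gromov82}
M.~Gromov.
Volume and bounded cohomology.
\emph{Publ. Math. IH\'ES} 56 (1982), 5--99.

\bibitem[Hat02]{Hatcher02}
A.~Hatcher.
\emph{Algebraic topology}.
Cambridge Univ. Press, 2002.

\bibitem[HS22]{HS22}
M.~Haulmark and K.~Schreve.
Minimal volume entropy of RAAG's.
arXiv:2202.10405.

\bibitem[Li23]{Li23}
K.~Li.
Amenable covers of right-angled Artin groups.
\emph{Bull. Lond. Math. Soc.} 55 (2023).
Statements are numbered as in arXiv:2204.01162.

\bibitem[LM00]{LM00}
W.~L\"uck and D.~Meintrup.
On the universal space for group actions with compact isotropy.
In \emph{Geometry and topology: Aarhus (1998)}, Contemp. Math. 258, Amer. Math. Soc., 2000, 293--305.

\bibitem[OS21]{OS21}
B.~Okun and K.~Schreve.
Torsion invariants of complexes of groups.
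arXiv:2108.08892.

\bibitem[PP20]{PP20}
N.~Petrosyan and T.~Prytu{\l}a.
Cohomological and geometric invariants of simple complexes of groups.
arXiv:2009.02161.

\bibitem[PV16]{PV16}
T.~Panov and Ya.~Veryovkin.
Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups.
\emph{Sb. Math.} 207 (2016). arXiv:1603.06902.

\bibitem[Sau09]{Sauer09}
R.~Sauer.
Amenable covers, volume and $L^2$-Betti numbers of aspherical manifolds.
\emph{J. Reine Angew. Math.} 636 (2009), 47--92.

\bibitem[Sau16]{Sauer16}
R.~Sauer.
Volume and homology growth of aspherical manifolds.
\emph{Geom. Topol.} 20 (2016), 1035--1059.

\bibitem[Sch66]{Schwarz66}
A.~S. Schwarz.
The genus of a fiber space.
\emph{Amer. Math. Soc. Transl. (2)} 55 (1966), 49--140.

\end{thebibliography}

\end{document}
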